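# Exact degrees and linearization of quad equations built on a plane polygon

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the trapezoidal $H^4$ and the $H^6$ equations of Boll's classification, whose linear degree growth was inferred by Gubbiotti, Scimiterna and Levi from finitely many iterates. We show that they are the two-periodic members of a family defined by a conic and an arbitrary plane polygon, which contains two arbitrary functions of a lattice variable. One three-term recurrence linearizes the whole family. We prove that every iterate has degree at most four in each value on the initial staircase, and we find all these degrees exactly when the conic is smooth and misses the vertices. For ${}_tH_2$ and ${}_tH_3$ this proves the observed sequences $2k$ and $4k-5$. Conversely, a reflected periodic strip of generic trapezoidal cells either belongs to the family or has at least quadratic growth.

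## 1 Introduction

Consistency around the cube selects integrable quad equations by a finite algebraic condition. Adler, Bobenko and Suris classified the consistent equations with the symmetries of the square and the tetrahedron property [2], and then allowed different equations on different faces [3]. Boll completed the classification under the tetrahedron property alone [5]. His equations are of type $Q$, $H^4$ (rhombic or trapezoidal) or $H^6$. Each is given on one cell and is extended to $\mathbb Z^2$ by reflecting the cell in its sides. The result is called a four colour lattice.

Gubbiotti, Scimiterna and Levi [6] applied the algebraic entropy test [15, 10] to the trapezoidal $H^4$ and the $H^6$ lattices. They fitted generating functions to computed degrees and found linear growth in every case. They inferred linearizability, and exhibited it for two equations. Gubbiotti and Yamilov [8] then found first integrals equation by equation, proving Darboux integrability in the sense of [4]. General solutions followed in [7].

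To my knowledge the degrees have remained experimental. The linear growth results of Tran and Roberts [14] rest on conjectured formulas for common factors. The rigorous method of Mase [11] starts from the singularity patterns of a given equation.

We shall see that neither periodicity nor the particular form of Boll's cells is needed. A typical member of the larger family is

$$
(x_n-y_n-y_{n+1})(b_{n+1}-a_{n+1}x_{n+1}+y_ny_{n+1})=(x_{n+1}-y_n-y_{n+1})(b_n-a_nx_n+y_ny_{n+1}). \tag{1.1}
$$

Here $x$ is any even row of the lattice, $y$ is either adjacent row, and $a_n,b_n$ are arbitrary functions of $n$.

Several ingredients are borrowed. The use of degrees in single initial values follows [9, 11]. Vector continued fractions and their three-term recurrences go back to Wynn [16]; see also [12]. Incidence theorems on conics were connected with other discrete equations by Adler [1].

Section 2 gives a common form for the cells, and Section 3 defines the lattice equations. In Section 4 we linearize them, and in Section 5 we compute their degrees. Section 6 proves the converse. Sections 7 and 8 contain examples and conclusions. Two appendices show that the degree bounds are attained.

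## 2 Equations on a single cell

For $\alpha,\beta\in\mathbb C^2$ write $[\alpha,\beta]=\alpha_1\beta_2-\alpha_2\beta_1$. Let $N^*$ be the adjugate of a $2\times2$ matrix $N$; it is linear in $N$. We have

$$
[\alpha,N^*\beta]=[N\alpha,\beta],\qquad [\beta,\gamma]\alpha+[\gamma,\alpha]\beta+[\alpha,\beta]\gamma=0. \tag{2.1}
$$

A *cell* is an irreducible multi-affine polynomial $Q(x,x',y,y')$ which depends on all four fields. The fields $x,x'$ lie on one edge, with $y$ adjacent to $x$ and $y'$ adjacent to $x'$. The cell is *edge-linear* if Möbius transformations bring it to the form

$$
Q=A(y,y')\,x+B(y,y')\,x'+C(y,y'). \tag{2.2}
$$

Let $M$ be a linear map from $\mathbb C^3$ to $2\times2$ matrices. Put $q(v)=\det M(v)$ and $\langle v,w\rangle=q(v+w)-q(v)-q(w)$. Let $p,p'\in\mathbb C^3$ be independent.

Regard $x$ as a projective coordinate on the pencil of lines through $p$ in $\mathbb P^2$, and $x'$ as one on the pencil through $p'$. We identify a line with the corresponding plane in $\mathbb C^3$. The *vertex* $x\cap x'$ is represented by a vector $v$ bilinear in $x,x'$. With $\eta=(y,1)^T$ and $\eta'=(y',1)^T$, consider

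$$
[\eta',M(v)\eta]=0. \tag{2.3}
$$

**Theorem 1.** *The edge-linear cells are exactly the cells of the form (2.3). Every trapezoidal $H^4$ and every $H^6$ cell in the list of [6, Theorem 1] has the form (2.2) and total degree at most two, in the coordinates used there.*

We may choose coordinates in which $p=(0,1,0)$, $p'=(1,0,0)$ and $v=(x,x',1)$. Every bilinear form in $\eta,\eta'$ equals $[\eta',N\eta]$ for a unique matrix $N$. So (2.3) is (2.2) with arbitrary $A,B,C$.

The listed cells are all at most quadratic. In the notation of [6], each lacks the product of the two fields on the following edge.

| Equations | Edge |
|---|---|
| ${}_tH_1,\ {}_tH_2,\ {}_tH_3,\ {}_2D_4$ | $(x,x_2)$ |
| $D_1,\ {}_1D_2,\ D_3,\ {}_1D_4$ | $(x,x_1)$ |
| ${}_2D_2,\ {}_3D_2$ | $(x,x_3)$ |

This proves the theorem. ∎

Let $p$ and $\ell=\ell(x)$ span the plane $x$, and put

$$
\kappa(x,y)=[M(p)\eta,M(\ell)\eta]. \tag{2.4}
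$$

Up to sign, $q(v)$ and $\kappa$ are the determinants of $Q$ as a bilinear form in $(y,y')$ and in $(x',y')$, that is, two of its biquadratics. Neither vanishes identically, since $Q$ is irreducible. Hence, for generic $x,y$,

$$
Z\mapsto M(Z)\eta\ \text{ is an isomorphism from the plane }x\text{ onto }\mathbb C^2. \tag{2.5}
$$

We call the cell *regular* if $q$ is nondegenerate and $q(p)q(p')\ne0$.

**Lemma 1.** *For a regular cell $M$ is injective. For every $\eta\neq0$ the map $v\mapsto M(v)\eta$ is onto $\mathbb C^2$, and its kernel is a null line of $q$ which varies with $\eta$. The form $\kappa$ is irreducible of bidegree $(1,2)$, and $A,B,C$ have no common zero.*

The kernel of $M$ lies in the radical of $q$, so it is trivial. The form $q$ vanishes on the kernel of $v\mapsto M(v)\eta$, and it vanishes on no plane. So this kernel is a null line, which varies with $\eta$ because $M$ is injective. A factorization of $\kappa$, or a common zero of $A,B,C$, would give an $\eta$ for which the map is not onto. ∎

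## 3 Equations on the 2D-lattice

Take vectors $p_n\in\mathbb C^3$, $n\in\mathbb Z$, with $p_n,p_{n+1}$ independent. For every even $m$ take a linear map $M^{(m)}$ as above, such that $M^{(m)}(p_n)$ does not depend on $m$. Put

$$
M_n^{(m)}=M^{(m)}\ \ (n\text{ even}),\qquad M_n^{(m)}=(M^{(m)})^*\ \ (n\text{ odd}),\qquad P_n=M_n^{(m)}(p_n).
$$

The even rows are called *line rows*. On them $u_{n,m}=x_{n,m}$ is a line through $p_n$, and $v_{n,m}=x_{n,m}\cap x_{n+1,m}$. The odd rows are called *point rows*. On them $u_{n,m}=y_{n,m}$ and $\eta_{n,m}=(y_{n,m},1)^T$. The *polygon equation* is

$$
[\eta_{n+1,m\pm1},\,M^{(m)}_n(v_{n,m})\,\eta_{n,m\pm1}]=0,\qquad n\in\mathbb Z,\ m\text{ even}. \tag{3.1}
$$

We require each left-hand side to be a cell, and call the equation regular if all its cells are regular. We drop the index $m$, so $M$ and $q$ always belong to the line row in question. Note that

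$$
M_n(v)M_{n-1}(v)=q(v)\,\mathrm{Id}. \tag{3.2}
$$

If $M$ is constant and $p_n$ alternates between $p$ and $p'$, then (2.1) shows that (3.1) is the four colour lattice of (2.3). By Theorem 1, *all trapezoidal $H^4$ and all $H^6$ lattices are polygon equations*, up to translations and the exchange of $n$ and $m$.

In general the points $p_n$ supply two arbitrary functions of $n$. If they are collinear, the term $C$ of (2.2) may also be chosen anew for each line row. The family is invariant under $n\to-n$ and under $m\to-m$, so it suffices to study one direction of evolution.

A *descending path* is a lattice path with steps to the right and downwards. The *generic solution* has independent indeterminates as its values on such a path. Flipping a corner of the path across a cell is a birational change of these values. So the values on every descending path are algebraically independent.

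## 4 Linearization

A *lift* of a solution is a choice of representatives $\psi_n$ of the points $y_{n,m}$, and $X_n$ of the vertices $v_{n,m}$, such that

$$
\psi_{n+1}=M_n(X_n)\psi_n \tag{4.1}
$$

for every pair of adjacent rows.

The generic solution has a lift. Indeed, any representatives on one point row fix the $X_n$ on the adjacent rows. These fix the $\psi_n$ on the next rows up to one factor per row, and so on. We may rescale $\psi_n\to g_n\psi_n$ and $X_n\to(g_{n+1}/g_n)X_n$ on all rows at once. Thus, for each $n$, the normalization of the edge $(n,n+1)$ can be prescribed on one row of our choice.

**Theorem 2.** *For a lift of the generic solution of (3.1) there are nonzero $c_n,e_n$, independent of $m$, such that*

$$
\psi_{n+1}=c_nP_n\psi_n-e_n\psi_{n-1}\qquad\text{on every point row}, \tag{4.2}
$$

$$
X_n=c_np_n-e_n\frac{X_{n-1}}{q(X_{n-1})}\qquad\text{on every line row}. \tag{4.3}
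$$

*Conversely, take any nonzero $c_n,e_n$ and a solution of (4.1) for one value of $n$, and extend it by (4.2) and (4.3). Wherever it is defined and determines points and lines, the result is a lift of a solution of (3.1).*

On one point row the vectors $\psi_{n-1}$, $P_n\psi_n$, $\psi_{n+1}$ are pairwise independent. Hence (4.2) holds there with unique nonzero $c_n,e_n$. On any line row put

$$
Z=X_n-c_np_n+e_nX_{n-1}/q(X_{n-1}).
$$

This vector lies in the plane $x_n$. By (3.2) and (4.1), on either adjacent point row,

$$
M_n(Z)\psi_n=\psi_{n+1}-c_nP_n\psi_n+e_n\psi_{n-1}.
$$

By (2.5), (4.2) on a point row is therefore equivalent to (4.3) on an adjacent line row. Both relations thus spread over the lattice.

For the converse, (4.3) makes $p_n,X_{n-1},X_n$ coplanar, which defines $x_n$. The same calculation carries (4.1) from $n-1$ to $n$ and back. ∎

The continued fraction (4.3) is also linear in suitable variables. Write $(1:X_n:q(X_n))=(D_n:Y_n:D_{n+1})$, so that $q(Y_n)=D_nD_{n+1}$. Then (4.3) becomes the invertible linear recursion

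$$
\begin{aligned}
Y_n&=c_nD_np_n-e_nY_{n-1},\\
D_{n+1}&=c_n^2q(p_n)D_n-c_ne_n\langle p_n,Y_{n-1}\rangle+e_n^2D_{n-1}.
\end{aligned} \tag{4.4}
$$

The line $x_{n+1}$ is given by the cross product $p_{n+1}\times Y_n$.

**Corollary 1.** *Every polygon equation is Darboux integrable.*

The quantity $J_n=e_n/(c_{n-1}c_n)$ is unchanged by rescaling and is independent of $m$. It can be computed from four consecutive values on any row. On a point row it is the nonconstant function

$$
J_n=\frac{[\eta_{n-2},P_{n-1}\eta_{n-1}]\,[P_n\eta_n,\eta_{n+1}]}{[\eta_{n-2},\eta_n]\,[\eta_{n-1},\eta_{n+1}]}.
$$

For the other direction take sixteen consecutive point rows. Their vectors $(\psi_n,\psi_{n+1})$ give a point of $(\mathbb P^3)^{16}$, and by (4.2) its $\mathrm{PGL}_4$-orbit does not depend on $n$. The closure of the union of these orbits, over all solutions, is irreducible. Its dimension is at least $16$, since the sixteen values $y_{n,m}$ are independent.

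By Rosenlicht's theorem [13], the transcendence degree of the field of rational invariants equals the codimension of a generic orbit. As $\dim\mathrm{PGL}_4=15$, there is a nonconstant invariant $W$, and its value does not depend on $n$.

It remains to see that $W$ depends on column $n$ alone. Fix this column and take $\psi_n=\eta_n$. By (2.5), $\psi_{n+1}$ on each point row is a linear function of $\psi_{n+1}$ on the previous one, and these linear maps respect $P_n\eta_n$. So a replacement $\psi_{n+1}\to\sigma\psi_{n+1}+\mu P_n\eta_n$ on the lowest row causes the same replacement on all rows. Such replacements preserve $W$ and reach every generic value of $y_{n+1}$ on the lowest row. ∎

### The Cauchy problem

Consider two horizontal edges on adjacent rows, one on each side of column $j$. One of them lies on a point row; let $\eta$ be its value in column $j$ and $\eta'$ its other value. Let $v$ be the vertex of the other edge. Normalize the lift by these vectors, and put

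$$
h=[\eta',M_j(v)\eta],\qquad \lambda=[\eta',P_j\eta],\qquad \kappa=[P_j\eta,M_j(v)\eta]. \tag{4.5}
$$

By (2.1),

$$
\lambda M_j(v)\eta+\kappa\eta'=hP_j\eta. \tag{4.6}
$$

This is (4.2) with $(c_j,e_j)=(h/a,b/a)$, where

$$
(a,b)=\begin{cases}(\lambda,\ \kappa)&\text{if the point edge is on the left (case I)},\\ (\kappa,\ q(v)\lambda)&\text{if it is on the right (case II)}.\end{cases} \tag{4.7}
$$

From now on we move the origin freely, so row $0$ may be of either kind. Call $n+m$ the *level* of $(n,m)$, and give data on the staircase formed by levels $-1$ and $0$.

The value $u_{k,0}$ depends on $u_{0,0}$ and on the edges $E_j=\{(j,-j-1),(j+1,-j-1)\}$, $0\le j<k$. Let $h_j,\lambda_j,\kappa_j,a_j,b_j$ be formed from $E_{j-1}$ and $E_j$. Put $a_0=1$. Rescaling with $g_{j+1}/g_j=a_j$ gives the polynomial coefficients

$$
c_j=h_j,\qquad e_j=a_{j-1}b_j. \tag{4.8}
$$

If row $0$ is a point row, we start (4.2) with $\psi_0=\eta_{0,0}$ and $\psi_1=M_0(v)\psi_0$, where $v$ is the vertex of $E_0$.

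If row $0$ is a line row, let $\eta,\eta'$ be the left and right values on $E_0$, and let $\ell=\ell(x_{0,0})$. Form $h_0,\lambda_0,\kappa_0$ by (4.5) with $\ell$ in place of $v$. We start (4.4) with

$$
D_0=\kappa_0,\qquad Y_0=h_0p_0-\lambda_0\ell,\qquad D_1=[M_0(\ell)^*\eta',P_0^*\eta']. \tag{4.9}
$$

Indeed (2.1) gives $M_0(Y_0)\eta=D_0\eta'$ and $M_0(Y_0)^*\eta'=D_1\eta$. This solves the Cauchy problem by linear recursions whose coefficients are explicit in the data.

## 5 Algebraic entropy

Call the value being computed the *target*, and let $k\geq1$ be its level. Let $d_k$ be its total degree as a reduced rational function of the data. This is the degree used in [6].

Let $\Delta_k$ be the sum of its degrees in the separate data. Unlike $d_k$, this number is invariant under Möbius transformations of the fields. We always have $d_k\le\Delta_k$.

**Theorem 3.** *For a polygon equation put $r=2$ if the target is on a point row and $r=4$ if it is on a line row. Let*

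$$
\nu(i,j)=\min\{2i+1,\ 2j+1,\ r\},\qquad i,j\ge0 .
$$

*Suppose that the target is displaced by $(i,j)$ from a datum of level $0$, or by $(i+1,j+1)$ from a datum of level $-1$. Then its degree in that datum is at most $\nu(i,j)$. Hence*

$$
\Delta_k\le4k-2\ \ (\text{point rows},\ k\ge2),\qquad \Delta_k\le8k-12\ \ (\text{line rows},\ k\ge4).
$$

*For a regular equation all these bounds are equalities.*

A datum of level $-1$ enters only through the value at the opposite corner of its cell, which is a Möbius function of it. So it suffices to treat a value $t=u_{0,0}$ whose left and lower neighbours are data.

The values $u_{-1,m}$ with $m\ge0$ and $u_{n,-1}$ with $n\ge0$ do not involve $t$, and we take them as the other data. The target is $u_{i,j}$. If $i=0$ or $j=0$, it is a nonconstant Möbius function of $t$. Let $i,j\ge1$, and use homogeneous coordinates for $t$.

Normalize the edge $(-1,0)$ on row $0$ and the later edges on row $-1$. Take $\psi_{-1}=\eta_{-1,m}$ on the point rows with $m\ge0$. Going up with (2.5), we find that $\psi_0$ and $X:=X_{-1}$ are linear in $t$ on all these rows. They sweep out $\mathbb C^2$ and the plane $x_{-1,m}$ respectively.

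The coefficients $c_n,e_n$ with $n\ge1$ are computed on row $-1$ and do not involve $t$. At column $0$ they are given by (4.7). In both cases $a,h,b$ are forms in $t$ of degrees $1,1,2$.

On a point row, $(\psi_0,\psi_1)$ is therefore proportional to

$$
(a\psi_0,\ hP_0\psi_0-b\psi_{-1}), \tag{5.1}
$$

which has degree two. All later steps are linear maps independent of $t$. This gives the bound $2$.

On a line row, $(D_0,Y_0,D_1)$ is proportional to

$$
(a^2q(X),\ aY,\ R),\qquad Y=h\,q(X)\,p_0-bX,\qquad R=\det\big(hP_0M_{-1}(X)-b\,\mathrm{Id}\big). \tag{5.2}
$$

This triple has degree four, and (4.4) gives the bound $4$. For $i=1$ the target is $p_1\times Y$, of degree three.

For $j=1$ we are in case I with $M_{-1}(X)\eta'=\eta$. By (4.6), the matrix in (5.2) sends $\eta'$ to $aM_0(v)\eta$. So $a$ divides $R$, and the triple reduces to degree three.

Summing $\nu$ over $i+j=k$ and $i+j=k-1$ gives the bounds for $\Delta_k$. Equality in the regular case is proved in Appendix A. ∎

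Growth is also linear for data on any other descending path. Only a finite piece of the path matters, and flips away from a datum $z$ and its two neighbours do not involve $z$. If $z$ is a corner, we can thus pass to a staircase. Otherwise one more flip, at a neighbour, gives a staircase on which two data are Möbius functions of $z$. The degree in $z$ is then at most $8$.

We now turn to the degrees tabulated in [6].

**Theorem 4.** *For the four colour lattice of a cell (2.2) of total degree at most two,*

$$
d_k\le2k\ \text{ on point rows},\qquad d_1\le2,\quad d_2\le4,\quad d_k\le4k-5\ \ (k\ge3)\ \text{ on line rows}.
$$

*This applies to all trapezoidal $H^4$ and $H^6$ equations, for all parameter values which give a cell. Equality holds if the cell is regular and its quadratic part is itself a cell.*

Use the coordinates from the proof of Theorem 1. Replace $Q$ by $\tau^2Q(u/\tau)$, giving degree one to $\tau$ and to the data. The entries of $M_n(v)$ are then homogeneous of degrees $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, and $P_n$ is upper triangular.

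It follows that $\lambda$ has degree $1$, while $h$, $\kappa$ and $q(v)$ have degree $2$. For $j\ge2$ the coefficient $e_j$ equals $\kappa_{j-1}\kappa_j$ or $q(v)\lambda_{j-1}\lambda_j$, so it has degree $4$.

If row $0$ is a point row, $e_1$ has degree $3$. By induction the components of $\psi_k$ have degrees $2k$ and $2k-1$ for $k\ge1$.

If row $0$ is a line row, $D_0,D_1,e_1$ have degree $2$ and $Y_0$ has degrees $(2,2,1)$. By (4.4), for $j\ge1$ the vector $Y_j$ has degrees $(4j,4j,4j-1)$ and $D_{j+1}$ has degree $4j+2$. The target is the ratio of one of the first two components of $Y_{k-1}$ to the third.

There is one common factor to remove. On the adjacent row $-1$, (4.1) gives

$$
D_{j+1}\psi_j=M_j(Y_j)^*\psi_{j+1}. \tag{5.3}
$$

On that row $\psi_1=\eta'$ has second component $1$, and $\psi_2=\lambda_1M_1(v)\eta'$. Hence $\lambda_1$ divides $D_2$. It also divides $e_2$, and so it divides $Y_2$, $D_3$ and all later terms. Cancelling it and setting $\tau=1$ proves the bounds.

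Suppose that the quadratic part of $Q$ is a cell. At $\tau=0$ our polynomials then describe the generic solution of its lattice, so they do not vanish. Thus at $\tau=1$ the numerator has exactly the stated degree. Appendix B shows that for a regular cell it is coprime to the denominator. ∎

## 6 A converse

Let $Q_n(x_n,x_{n+1},y_n,y_{n+1})$ be a sequence of regular cells of period $L$. Each is assumed edge-linear in $(x_n,x_{n+1})$, possibly after Möbius transformations of its own. Reflect this strip in $m$, that is, impose $Q_n=0$ between every even row $x$ and both adjacent rows $y$.

The cells $Q_{n-1}$ and $Q_n$ each define a form (2.4) on their common edge. We call column $n$ *matched* if these two forms are proportional.

**Theorem 5.** *If all columns are matched, Möbius transformations of the $y_n$ turn the lattice into a regular polygon equation. Otherwise there is a constant $C_0>0$ such that $\Delta_k\ge C_0k^2$ on the even rows for large $k$. Thus a lattice of this class has linear growth of $\Delta_k$ if and only if it is equivalent to a polygon equation.*

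*All columns matched.* Suppose that $Q_{n-1}$ already has the form (3.1). Write $Q_n$ in the form (2.3), with a map $M'$, points $p',p''$ and a vector $\ell'(x_n)$. A Möbius transformation of $y_{n+1}$ achieves $M'(p')=P_n$. After rescaling $\ell'$, matching means that

$$
[P_n\eta,(M'(\ell')-M_n(\ell))\eta]=0\qquad\text{for all }\eta .
$$

Hence $M'(\ell')-M_n(\ell)$ is a multiple of $P_n$. So $G=M_n^{-1}\circ M'$ is a linear automorphism of $\mathbb C^3$. It takes $p'$ to $p_n$ and preserves the coordinate $x_n$. With $p_{n+1}=Gp''$, the cell $Q_n$ has the form (3.1). Starting from $Q_0$, we proceed in both directions.

*Some column unmatched.* Use the data from the proof of Theorem 3, with $t=y_0$ on row $0$. Denote rows $-1,0,1$ by $x,y,\tilde x$.

Each $y_n$ with $n\ge0$ is a Möbius function of $t$. Also $\tilde x_{n+1}$ is the image of $\tilde x_n$ under a matrix $T_n(y_n,y_{n+1})$, whose determinant is $A_nB_n$ up to a constant. By Lemma 1, $T_n$ never vanishes.

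Since $\tilde x_{-1}$ is generic, the degree of $\tilde x_i$ in $t$ is the degree of the matrix $T_{i-1}\cdots T_{-1}$ after common factors are removed. It is therefore at least half the number of values of $t$ at which exactly one factor is singular.

Let $j$ be an unmatched column with $1\le j<i$. Choose $t$ so that $(x_j,y_j)$ is a zero of the form $\kappa$ of $Q_j$. By irreducibility, $y_j$ is a nonconstant algebraic function of $x_j$. We check that $T_j$ is the only singular factor.

1. The equation $Q_j=0$ gives $B_j(y_j,y_{j+1})=0$. So $T_j$ is singular, and $y_{j+1}$ is a nonconstant algebraic function of $x_j$.
2. Consequently $y_{j+1},x_{j+1},x_{j+2},\dots$ are algebraically independent. So $T_n$ is invertible for $n>j$.
3. The form $\kappa$ of $Q_{j-1}$ does not vanish at $(x_j,y_j)$. So $y_{j-1}$ depends on $x_{j-1}$, and $T_{j-1}$ is invertible.
4. The value $y_{j-1}$ is not algebraic over $\mathbb C(x_{j-1})$. Otherwise the bilinear form $Q_{j-1}(x_{j-1},\cdot,y_{j-1},\cdot)$ would vanish on an irreducible curve of bidegree $(1,2)$, hence identically, contrary to Lemma 1. So $x_0,\dots,x_{j-1},y_{j-1}$ are independent, and $T_n$ is invertible for $0\le n\le j-2$. The factor $T_{-1}$ is invertible because $y_{-1}$ is generic.

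By periodicity, the degree of $\tilde x_i$ in $t$ is at least $\frac12(i/L-2)$.

Now specialize $u_{-1,m}=u_{-1,m-2}$ for $m\ge2$. By reflection, rows $3,5,\dots$ become copies of row $1$, and every step of the evolution remains defined. Specialization cannot raise a degree. So the same lower bound holds for $u_{i,j}$ with any odd $j$. Summing over $i+j=k$ gives $\Delta_k\ge C_0k^2$. ∎

## 7 Examples

### 7.1 An arbitrary polygon

Take $M(v)=\left(\begin{smallmatrix}v_1&-v_2\\v_3&-v_1\end{smallmatrix}\right)$, so that $M^*=-M$ and $q=v_2v_3-v_1^2$. Let $p_n=(a_n,b_n,1)$, and let $x_n$ be the slope of a line through $(a_n,b_n)$.

Then (3.1) says that the lines $x_n,x_{n+1}$ meet on the chord of the parabola through $(y_n,y_n^2)$ and $(y_{n+1},y_{n+1}^2)$. This is equation (1.1). It is regular whenever consecutive points $p_n$ are distinct and $b_n\ne a_n^2$, and Theorem 3 then gives all its degrees.

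In homogeneous coordinates, the biquadratic of $Q_n$ on its left edge is $\kappa$ times the factor vanishing when $x_n$ is the line $p_np_{n+1}$. If $p_{n-1},p_n,p_{n+1}$ are not collinear, the two cells at column $n$ therefore have different biquadratics there. Such an equation is not Möbius equivalent to any four colour lattice.

### 7.2 The equations ${}_tH_2$ and ${}_tH_3$

Write $\alpha=\alpha_2$. In the lattice form of [6], these equations correspond respectively to

$$
M(v)=\begin{pmatrix}x'-x-\gamma&-\alpha(x+x')-\gamma_0\\2\varepsilon\alpha&x'-x+\gamma\end{pmatrix},\qquad
M(v)=\begin{pmatrix}x-\alpha x'&\alpha_3(\alpha^2-1)\delta^2\\-\dfrac{\varepsilon^2(\alpha^2-1)}{\alpha\alpha_3}&\alpha x-x'\end{pmatrix},
$$

where $\gamma,\gamma_0$ are constants. The first is regular if $\varepsilon\alpha\ne0$. The second is regular if $\varepsilon\delta\alpha\alpha_3(\alpha^2-1)\ne0$.

Under these conditions both quadratic parts are cells, since their coefficients $A,B,C$ have no common factor. By Theorem 4, the degrees on point rows and on line rows are exactly

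$$
1,2,4,6,8,10,\dots\qquad\text{and}\qquad 1,2,4,7,11,15,\dots
$$

These are the sequences $L_8$ and $L_7$ of [6]. Their two interleavings are $L_5$ and $L_6$.

## 8 Conclusions

The linear growth of the trapezoidal $H^4$ and $H^6$ equations has been proved for all iterates and all parameters. It holds in a family with arbitrary functional coefficients, where the recurrence (4.2) accounts for the growth, the first integrals and the solution of the Cauchy problem. For reflected periodic strips of regular cells, linear growth of $\Delta_k$ has been shown to imply this linearization.

Two limits should be noted. For non-regular cells, which include ${}_tH_1$ and the $H^6$ cells, we have proved upper bounds and not the exact sequences of [6]. The converse assumes regular cells, periodicity in $n$ and reflection in $m$.

## Appendix A. Equality in Theorem 3

We keep the notation of the proof of Theorem 3 and assume regularity. Values of $t$ are taken in $\mathbb P^1$ over the algebraic closure of the field of the other data. We must show that the forms representing the target have no common zero. The plane $x_{-1,m}$ does not contain $p_0$, so $X(t)\notin\mathbb Cp_0$ for every $t$.

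**The forms $a,b,h$.** One of $a,b$ is a multiple of the form (2.4) in column $0$. By Lemma 1, its roots are nonconstant algebraic functions of $u_{0,-1}$. The roots of the other depend on $u_{-1,0}$ only. So $a$ and $b$ have no common root.

By (4.6), $h$ does not vanish at a root of $\kappa$, nor at a root of $\lambda$ in case I. It does not vanish at a root of $q(v)$ in case II, because there $M_0(v)\ne0$ and $\eta,\eta'$ are generic. So $a,b,h$ are pairwise coprime.

Suppose that $t_0$ is independent of $z=u_{1,-1}$ and is not a root of $ab$. Then (4.5) shows that $h(t_0)/b(t_0)$ depends on $z$. In case I this is because $M_0(v)\eta$ sweeps out all directions as $z$ varies. In case II it is because $\eta'=(z,1)^T$ and $\kappa\neq0$.

**Lemma 2.** *Let $t_0$ be a root of $ab$, and let $X=X(t_0)$ on a line row $m\ge1$. Then $q(X)\ne0$ and $X\notin\operatorname{span}(p_0,p_1)$. If $m\ge2$, then $q(X-\mu p_0)\neq0$ for every $\mu$ depending only on the data in rows $0$ and $-1$.*

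There is one value $t_*$ at which $X\parallel p_{-1}$ on all line rows and $\psi_0\parallel P_{-1}\psi_{-1}$ on all point rows. It is independent of $u_{0,-1}$, so it is not a root of $\kappa$. It is not a root of $\lambda$ in case I, since $p_{-1},p_0$ are independent and $\eta'$ is generic. It is not a root of $q(v)$ in case II, since $q(p_{-1})\ne0$. Hence $t_0\ne t_*$.

Row $m-1$ defines the affine line

$$
\Lambda=\{Z:\ M_{-1}(Z)\psi_{-1}=\psi_0(t_0)\}.
$$

By Lemma 1 its direction is a generic null direction, so $\Lambda\not\subset\operatorname{span}(p_0,p_1)$. Since $t_0\ne t_*$, it does not meet $\mathbb Cp_{-1}$. The vector $X$ is the intersection of $\Lambda$ with the generic plane $x_{-1,m}$ through $p_{-1}$, so it is a generic point of $\Lambda$.

The function $q(Z-\mu p_0)$ can vanish on all of $\Lambda$ only if $\mu p_0\in\Lambda$, because $q$ vanishes on no plane. For $\mu=0$ this is excluded by $\psi_0\ne0$.

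For $m\ge2$ we have $\psi_0=M_{-1}(X')\psi_{-1}$, with $X'$ taken from row $m-2$. Here $X'\ne\mu p_0$ and $\psi_{-1}$ is generic. So again $\mu p_0\notin\Lambda$. ∎

**Point rows.** The second entry of (5.1) is $(hP_0M_{-1}(X)-b\,\mathrm{Id})\psi_{-1}$, with $X$ taken from the row below. The matrix never vanishes, since $X\notin\mathbb Cp_0$ and $h,b$ are coprime. Its determinant $R=a^2q(X)q(X_0)$ has finitely many roots, and $\psi_{-1}$ is generic. So this entry has no zero, and $u_{1,j}$ has degree two.

For $n\ge1$, the ratio $s=e_n/c_n$ is a nonconstant function of $u_{n+1,-1}$, on which nothing computed earlier depends. A zero of $P_n\psi_n-s\psi_{n-1}$ is a root of the nonzero form $[P_n\psi_n,\psi_{n-1}]$, so it is independent of $s$. It is then a common zero of $\psi_n$ and $\psi_{n-1}$. By induction there is none.

**Line rows.** Suppose that $p_1\times Y$ vanishes at $t_0$. If $t_0$ is a root of $ab$, then $X\notin\operatorname{span}(p_0,p_1)$ forces $b=h\,q(X)=0$. This contradicts Lemma 2 and the coprimality of $h$ and $b$.

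Otherwise $X(t_0)\in\operatorname{span}(p_0,p_1)$, so $t_0$ is independent of $z$. As $h/b$ depends on $z$, we get $q(X)=0$ and $X\parallel p_1$. This contradicts $q(p_1)\ne0$. So $u_{1,j}$ has degree three, and $Y$ has no zero.

At the root of $a$ we have

$$
R=h^2q(p_0)\,q(X-\mu p_0),\qquad \mu=\frac{b}{h\,q(p_0)} .
$$

For $j\ge2$ this is nonzero by Lemma 2. Hence $Y_0$ and $D_1$ have no common zero, if we use the quartic triple (5.2) for $j\ge2$ and its cubic quotient by $a$ for $j=1$.

Suppose inductively that $Y_{n-1}$ and $D_n$ have no common zero. A zero of $p_{n+1}\times(D_np_n-sY_{n-1})$ is a root of the nonzero form $D_n\det(p_n,p_{n+1},Y_{n-1})$, so it is independent of $s$. At such a zero, $D_n=0$ and $Y_{n-1}\in\mathbb Cp_{n+1}$.

Since $q(Y_{n-1})=D_{n-1}D_n$ and $q(p_{n+1})\neq0$, it follows that $Y_{n-1}=0$, a contradiction. So $p_{n+1}\times Y_n$ has no zero, and the induction continues. This proves equality in Theorem 3. ∎

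## Appendix B. Coprimality in Theorem 4

Set $\tau=1$. We show that in each datum the numerator and denominator of Section 5 have at most the degree given by Theorem 3. That is the degree of the reduced fraction, so they are then coprime.

Fix a datum. Put $w_j=1$ if it lies in $E_{j-1}\cup E_j$, and $w_j=0$ otherwise. By (4.5)–(4.8), $\deg c_j\le w_j$, and $\deg e_j\le w_{j-1}+w_j$ for $j\ge2$.

On a point row, induction gives $\deg\psi_k\le\deg\psi_1+w_1+\dots+w_{k-1}$. This is $1$ for $u_{0,0}$ and for the data of $E_{k-1}$, and $2$ for the others. It agrees with Theorem 3 except for the left datum of $E_0$.

On a line row, $D_0,Y_0,D_1$ have degree at most one in $u_{0,0}$. In the data of $E_0$ their bidegrees are at most $(2,0),(1,1),(0,2)$, and that of $e_1$ is at most $(0,2)$. So $Y_1$ and $Y_j/\lambda_1$ for $j\ge2$ have bidegree at most $(1,3)$.

In the remaining data, (4.4) gives $\deg Y_{k-1}\le2(w_1+\dots+w_{k-2})+w_{k-1}$. This agrees with Theorem 3 except for the left datum of $E_1$ when $k\ge4$.

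In both cases the exception is the left datum $x$ of the first edge $E_i$ on a line row, where $i=0$ or $1$. Changing $x$ moves the vertex $v$ of $E_i$ in the direction $p_{i+1}$. Therefore $Z=h_{i+1}p_{i+1}-\lambda_{i+1}v$ does not involve $x$, and neither do $c_j,e_j$ for $j\ge i+2$. On the point row just above $E_i$ we have

$$
\psi_{i+1}=a_iM_i(v)\psi_i,\qquad \psi_{i+2}=M_{i+1}(Z)\psi_{i+1}.
$$

The first vector has degree exactly one in $x$, and the second has degree at most one. For $i=0$, all later $\psi_k$ then have degree at most one, as required.

For $i=1$ we know that $\deg_xD_2\le2$ and $\deg_xY_2\le3$. Formula (5.3) with $j=2$ gives $\deg_xD_3\le3$. All later terms therefore have degree at most three, as required. ∎

## References

[1] V. E. Adler, Some incidence theorems and integrable discrete equations, arXiv:nlin/0409065.

[2] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, *Commun. Math. Phys.* 233 (2003) 513–543.

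[3] V. E. Adler, A. I. Bobenko, Yu. B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, *Funct. Anal. Appl.* 43 (2009) 3–17.

[4] V. E. Adler, S. Ya. Startsev, Discrete analogues of the Liouville equation, *Theor. Math. Phys.* 121 (1999) 1484–1495.

[5] R. Boll, Classification of 3D consistent quad-equations, *J. Nonlinear Math. Phys.* 18 (2011) 337–365; corrigendum, 19 (2012).

[6] G. Gubbiotti, C. Scimiterna, D. Levi, Algebraic entropy, symmetries and linearization of quad equations consistent on the cube, *J. Nonlinear Math. Phys.* 23 (2016) 507–543; arXiv:1603.07930.

[7] G. Gubbiotti, C. Scimiterna, R. I. Yamilov, Darboux integrability of trapezoidal $H^4$ and $H^6$ families of lattice equations II: General solutions, *SIGMA* 14 (2018) 008.

[8] G. Gubbiotti, R. I. Yamilov, Darboux integrability of trapezoidal $H^4$ and $H^6$ families of lattice equations I: First integrals, *J. Phys. A* 50 (2017) 345205.

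[9] J. Hietarinta, T. Mase, R. Willox, Algebraic entropy computations for lattice equations: why initial value problems do matter, *J. Phys. A* 52 (2019) 49LT01.

[10] J. Hietarinta, C. Viallet, Searching for integrable lattice maps using factorization, *J. Phys. A* 40 (2007) 12629.

[11] T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, arXiv:2402.16206.

[12] D. E. Roberts, On a representation of vector continued fractions, *J. Comput. Appl. Math.* 105 (1999) 453–466.

[13] M. Rosenlicht, Some basic theorems on algebraic groups, *Amer. J. Math.* 78 (1956) 401–443.

[14] D. T. Tran, J. A. G. Roberts, Linear degree growth in lattice equations, arXiv:1702.08295.

[15] C. Viallet, Algebraic entropy for lattice equations, arXiv:math-ph/0609043.

[16] P. Wynn, Continued fractions whose coefficients obey a non-commutative law of multiplication, *Arch. Rational Mech. Anal.* 12 (1963) 273–312.
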